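\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Lin}{\operatorname{Lin}(\cV)}
\newcommand{\MNA}{\mathrm{M}^{\mathrm{NA}}}
\newcommand{\JNA}{\mathrm{J}^{\mathrm{NA}}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Proj}{Proj}

\title[A direct proof of Delcroix's criterion]{A direct proof of Delcroix's criterion for uniform K-stability of spherical varieties}
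\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Delcroix's combinatorial sufficient condition for $G$-uniform K-stability of polarized spherical varieties. The smoothing and compactness arguments of the original proof are replaced by a comparison of two norms on the space of affine functions, and this yields an explicit stability constant. The underlying translation of K-stability into convex geometry is proved as well, without colored fans.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Donaldson's article \cite{Don02}, K-stability of a polarized toric variety has been understood as the positivity of a linear functional on the concave functions on a polytope. This still leaves infinitely many inequalities to check. Zhou and Zhu \cite{ZZ08} found a practical sufficient condition by cutting the polytope into pyramids. Delcroix \cite{Del23} extended both results to spherical varieties, and obtained a criterion for $G$-uniform K-stability in terms of the sign of one function and the position of one barycenter. For smooth varieties the criterion produces K\"ahler metrics of constant scalar curvature, by Odaka's appendix to \cite{Del23}. Our aim is to give a direct proof of this criterion.

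We first describe the convex geometric problem; the data involved are defined in Section~\ref{sec_spherical}. Let $G$ be a connected complex reductive group and $(X,L)$ a polarized $G$-spherical variety, possibly singular. It has a weight lattice $M$ of rank $r$ with dual lattice $N$, a polytope $\Delta\subset M\otimes\bbR$ which is a translate of its moment polytope, and two polynomials $P$ and $Q$, with $P>0$ in the interior of $\Delta$. It also has a valuation cone $\cV\subset N\otimes\bbR$, and we put $\Lin=\cV\cap(-\cV)$. We assume $r\geq1$, since in rank zero all the functions considered below are constant.

Let $d\mu$ be the Lebesgue measure normalized by $M$. On each facet of $\Delta$, let $d\sigma$ be the Lebesgue measure normalized by the vectors of $M$ parallel to the facet. Set
\[
\cL(g)=\int_\Delta 2g\,(aP-Q)\,d\mu-\int_{\partial\Delta}gP\,d\sigma,
\qquad
\cJ(g)=\int_\Delta\Bigl(\max_\Delta g-g\Bigr)P\,d\mu,
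\]
where $a\in\bbR$ is determined by $\cL(1)=0$. We call $g\colon\Delta\to\bbR$ \emph{admissible} if it is the minimum of finitely many affine functions $\ell$, its \emph{pieces}, whose slopes $d\ell$ lie in $\cV$. It is \emph{rational} if its pieces, viewed on the moment polytope, can be taken with rational coefficients.

\begin{thm}[{\cite[Theorem 1.1]{Del23}}]\label{thm_dictionary}
Let $g$ range over the rational admissible functions.
\begin{enumerate}
\item The pair $(X,L)$ is $G$-equivariantly K-semistable exactly when $\cL(g)\geq0$ for all $g$. It is $G$-equivariantly K-polystable exactly when, in addition, $\cL(g)=0$ forces $g\in\Lin+\bbR$.
\item It is $G$-uniformly K-stable exactly when, for some $\varepsilon>0$ and all $g$,
\begin{equation}\label{eqn_uniform}
\cL(g)\geq\varepsilon\inf_{l\in\Lin}\cJ(g+l).
\end{equation}
\end{enumerate}
\end{thm}

To state the criterion, translate $\Delta$ so that $0$ is an interior point. Each facet $E_i$ then has an equation $u_i(x)=n_i$, with $u_i\in N$ primitive and $n_i>0$. Let $T_i$ be the convex hull of $E_i\cup\{0\}$. Define $J$ and $K$ almost everywhere on $\Delta$ by setting, in the interior of $T_i$,
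\begin{equation}\label{eqn_JK}
J=-\frac{P}{n_i},\qquad K=2aP-2Q-\frac{rP+d_xP(x)}{n_i}.
\end{equation}
We will see that $\int_\Delta K\,d\mu=0$. So if $K+J\leq0$, there is a probability measure $\nu$ proportional to $-(K+J)\,d\mu$. Let $\cV^\vee$ be the cone of those $x$ with $v(x)\geq0$ for all $v\in\cV$. The main theorem of \cite{Del23} reads as follows.

\begin{thm}[{\cite[Theorems 1.2 and 8.1]{Del23}}]\label{thm_main}
Suppose that $K+J\leq0$ and that the barycenter $b$ of $\nu$ lies in the relative interior of $-\cV^\vee$. Then $(X,L)$ is $G$-uniformly K-stable.
\end{thm}

We prove \eqref{eqn_uniform} with
\begin{equation}\label{eqn_epsilon}
\varepsilon=\frac{1}{(2C_1+C_2)\max_i n_i},
\end{equation}
where $C_1$ and $C_2$ are computed from the vertices of $\Delta$, the generators of $\cV$, and the moments of $\nu$ of order at most two. The idea is to estimate the pieces of $g$ one at a time. When $\int g\,d\nu=0$, the number $\cL(g)$ is a weighted sum of the values $\ell(0)$ of the pieces, and each $\ell(0)$ bounds the distance from $\ell$ to $g$ in $L^1(\nu)$. The triangle inequality then bounds the distance between two pieces. Their difference is affine, so this is also a pointwise bound, and integrating it gives the theorem.

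The proof in \cite[Sections 6 and 7]{Del23} is by contradiction and gives no value of $\varepsilon$. It approximates $g$ by smooth functions, proves coercivity of an auxiliary functional $\cL_+$, proves a compactness theorem for concave functions, and studies the limit of a destabilizing sequence. All four steps are replaced here by Lemma~\ref{lem_constants} and the inequality~\eqref{eqn_pointwise}. Among related results, Nitta and Saito \cite{NS21} obtained a uniform version of the toric criterion of Zhou and Zhu, and Li, Li and Wang \cite{LLW22} treated weighted stability of $\bbQ$-Fano spherical varieties. The closest argument we know is that of Delcroix and Jubert \cite[Theorem 2.6]{DJ22}, for positive weights and unrestricted slopes. It too proceeds by contradiction and compactness.

The new ingredient is the estimate in Section~\ref{sec_end}; the remaining ideas come from earlier work. Integration by parts on pyramids is due to Zhou and Zhu \cite{ZZ08}, see also \cite{LZZ18}. The use of the barycenter $b$ is due to Delcroix, and Section~\ref{sec_semistable} is a regrouping of his proof of semistability. For Theorem~\ref{thm_dictionary} we use the filtration of a test configuration \cite{WN12,BHJ17}, as Li and Li \cite{LL22} have done for spherical varieties, together with Donaldson's way of counting lattice points under a graph. No result of \cite{Del23} or \cite{LL22} is assumed.

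Sections~\ref{sec_stability} and~\ref{sec_spherical} collect the definitions and the classical facts that we use. Theorem~\ref{thm_dictionary} is proved in Sections~\ref{sec_tc} and~\ref{sec_NA}, and Theorem~\ref{thm_main} in Sections~\ref{sec_restating} and~\ref{sec_proof}. A reader who knows Theorem~\ref{thm_dictionary} can begin at Section~\ref{sec_restating}. Section~\ref{sec_full} covers the variants of the criterion stated in \cite{Del23}, and Section~\ref{sec_example} computes $\varepsilon$ in two cases.

\section{Background on K-stability}\label{sec_stability}

We follow \cite{BHJ17,His16}, with the normalization of $\DF$ used in \cite{Del23}. All \emph{test configurations} $(\sX,\sL)$ are normal, ample and $G$-equivariant. Thus $\sX$ is a normal $(G\times\bbC^*)$-variety with a flat projective morphism $t\colon\sX\to\bbC$ that is $G$-invariant and $\bbC^*$-equivariant, $\sL$ is a relatively ample linearized $\bbQ$-line bundle, and the fiber over $1$ is $G$-equivariantly identified with $(X,L)$. A test configuration for a power of $L$ is brought to this form by taking the corresponding root of its line bundle. In statements about $\sL^k$ and in asymptotic expansions, $k$ is a sufficiently divisible positive integer.

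Let $d_k$ be the dimension of $H^0(\sX_0,\sL^k)$ and $w_k$ the sum of its $\bbC^*$-weights. Writing
\[
\frac{w_k}{kd_k}=F_0+F_1k^{-1}+o(k^{-1}),
\]
one sets $\DF=-F_1$ and $\JNA=\sup(\lambda/k)-F_0$, the supremum being over all $k$ and all weights $\lambda$ of $H^0(\sX_0,\sL^k)$. The \emph{base change of degree $q$} is the normalization of the pullback under $z\mapsto z^q$. For sufficiently divisible $q$ it has reduced central fiber, and its Donaldson--Futaki invariant divided by $q$ is the non-Archimedean Mabuchi functional $\MNA(\sX,\sL)$; see \cite[Section~7]{BHJ17}.

Let $\bbT$ be the neutral component of the group of $G$-automorphisms of $X$. As recalled below, $\bbT$ is a torus and acts on $\sX$. The \emph{twist} $(\sX,\sL)_\eta$ by a one-parameter subgroup $\eta$ of $\bbT$ is obtained by multiplying the $\bbC^*$-action by a lift of $\eta$ to $\sL$. For rational $\eta$, one twists a base change of degree $q$ by $q\eta$ and divides the functionals by $q$. The \emph{product} test configurations are the integral twists of $(X,L)\times\bbC$.

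The pair $(X,L)$ is \emph{$G$-equivariantly K-semistable} if $\MNA\geq0$ on all test configurations. It is \emph{$G$-equivariantly K-polystable} if, moreover, $\MNA$ vanishes only on those that are products up to base change. (Base change has to be allowed here because it only rescales $\MNA$.) It is \emph{$G$-uniformly K-stable} if, for some $\delta>0$, every test configuration satisfies
\[
\MNA(\sX,\sL)\geq\delta\inf_{\eta\text{ rational}}\JNA(\sX,\sL)_\eta.
\]

\section{Background on spherical varieties}\label{sec_spherical}

\subsection{Combinatorial data}

The variety $X$ is normal and projective, a Borel subgroup $B\subset G$ has an open orbit in it, and $L$ is ample and $G$-linearized. The lattice $M$ consists of the weights of the $B$-eigenfunctions in $\bbC(X)$. The eigenfunction $f_m$ of weight $m$ is unique up to a scalar, and we arrange that $f_mf_{m'}=f_{m+m'}$. Fix a nonzero rational $B$-eigensection $s$ of $L$, of weight $\chi$. We use three classical facts, for which \cite{Tim11} is a general reference.

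\begin{enumerate}
\item[(S1)] \emph{Sections} \cite{Bri89}. There is an $r$-dimensional rational polytope $\Delta\subset M\otimes\bbR$ such that, for all $k\geq0$,
\[
S_k:=H^0(X,L^k)=\bigoplus_{m\in M\cap k\Delta}V_{k\chi+m},
\]
where $V_{k\chi+m}$ is the simple $G$-module with highest weight vector $f_ms^k$. The moment polytope is $\Delta_+=\chi+\Delta$.

\item[(S2)] \emph{Valuations} \cite{BP87,Kno91}. A $G$-invariant $\bbQ$-valued valuation $v$ of $\bbC(X)$ is determined by the linear form $m\mapsto v(f_m)$, which we also denote by $v$. These forms are exactly the rational points of a rational polyhedral cone $\cV$.

\item[(S3)] \emph{Automorphisms} \cite{BP87,Kno91}. The neutral component of the group of $G$-automorphisms of the open $G$-orbit is a torus that acts on every normal equivariant embedding of the orbit. In particular it equals $\bbT$. A one-parameter subgroup $\eta$ of $\bbT$ acts on $f_m$ with a weight $l_\eta(m)$, and $\eta\mapsto l_\eta$ identifies the rational one-parameter subgroups with the rational points of $\Lin$.
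\end{enumerate}

A test configuration is spherical under $G\times\bbC^*$. By (S3), the neutral component of its equivariant automorphism group is $\bbT\times\bbC^*$, so our twists are those of \cite{Del23}.

Let $R_X^+$ be the set of positive roots not orthogonal to $\Delta_+$, let $p$ be its cardinality, and let $\varpi$ be half the sum of all positive roots. The polynomials of the introduction are
\[
P(x)=\prod_{\alpha\in R_X^+}\frac{\langle\alpha,x+\chi\rangle}{\langle\alpha,\varpi\rangle},
\qquad
Q(x)=P(x)\sum_{\alpha\in R_X^+}\frac{\langle\alpha,\varpi\rangle}{\langle\alpha,x+\chi\rangle}.
\]
Since $\Delta_+$ lies in the dominant chamber, each factor of $P$ is positive in the interior of $\Delta$. Weyl's dimension formula gives, uniformly in $x=m/k\in\Delta$,
\begin{equation}\label{eqn_Weyl}
\dim V_{k\chi+m}=\prod_{\alpha\in R_X^+}\Bigl(1+k\frac{\langle\alpha,x+\chi\rangle}{\langle\alpha,\varpi\rangle}\Bigr)=k^pP(x)+k^{p-1}Q(x)+O(k^{p-2}).
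\end{equation}

Replacing $\chi$ by another point of the affine span of $\Delta_+$ only translates the variable in $\Delta$, $P$, $Q$, $\cL$ and $\cJ$. We keep $\chi$ equal to the weight of $s$ until the end of Section~\ref{sec_NA}.

\subsection{Sums over lattice points}

For a rational polytope $\Pi$ of full dimension $d$, Ehrhart's formula \cite[Chapters 3 and 5]{BR15} states that $k\Pi$ contains
\[
k^d\mu(\Pi)+\tfrac12k^{d-1}\sigma(\partial\Pi)+O(k^{d-2})
\]
lattice points, where $k$ is sufficiently divisible and $\mu,\sigma$ are normalized as in the introduction. We need a weighted version.

\begin{lem}\label{lem_sum}
Let $\phi$ be the product of a polynomial and a rational admissible function with slopes in $N$. Then
\[
\sum_{m\in M\cap k\Delta}\phi(m/k)=k^r\int_\Delta\phi\,d\mu+\frac{k^{r-1}}2\int_{\partial\Delta}\phi\,d\sigma+o(k^{r-1}).
\]
\end{lem}

\begin{proof}
Add large integers to the admissible function and to the lattice coordinates. By linearity we may then assume $\phi=\phi_1\cdots\phi_e$, where each $\phi_j$ is positive, concave and rational piecewise affine, with slopes in $N$. Put
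\[
\Pi=\{(x,y)\in\Delta\times\bbR^e\mid 0\leq y_j\leq\phi_j(x)\text{ for all }j\},
\qquad I=\sum_j\int_\Delta\frac{\phi}{\phi_j}\,d\mu.
\]
Then $\mu(\Pi)=\int_\Delta\phi\,d\mu$, and $\sigma(\partial\Pi)=\int_{\partial\Delta}\phi\,d\sigma+2I$ because the slopes are integral. The number of lattice points of $k\Pi$ is
\[
\sum_m\prod_j\bigl(k\phi_j(m/k)+1\bigr)=k^e\sum_m\phi(m/k)+k^{r+e-1}I+o(k^{r+e-1}).
\]
Comparing with Ehrhart's formula gives the result.
\end{proof}

\section{Test configurations and admissible functions}\label{sec_tc}

\subsection{Statement}

\begin{prop}\label{prop_tc}
Each test configuration has an associated rational admissible function $g$, with the following properties.
\begin{enumerate}
\item The weights of $H^0(\sX_0,\sL^k)$ are the integers $\lfloor kg(m/k)\rfloor$, for $m\in M\cap k\Delta$, each counted $\dim V_{k\chi+m}$ times.
\item If $\sX_0$ is reduced, the slopes of $g$ lie in $N$. Base change of degree $q$ replaces $g$ by $qg$. Twisting by $\eta$ replaces $g$ by $g+l_\eta$, up to a constant.
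\item Every rational admissible function comes from a test configuration, unique up to isomorphism.
\end{enumerate}
\end{prop}

Part (3) is needed for Theorem~\ref{thm_dictionary}, but not for Theorem~\ref{thm_main}.

\subsection{The function of a test configuration}

The $\bbC^*$-action identifies $\sX\setminus\sX_0$ with $X\times\bbC^*$. For a rational section $\psi$ of $L^k$, let $\bar\psi$ be its $\bbC^*$-invariant extension, a rational section of $\sL^k$. For each irreducible component $D$ of $\sX_0$, put $\hat v_D=\ord_D/\ord_D(t)$. The connected group $G$ preserves $D$. By (S2), the restriction $v_D$ of $\hat v_D$ to $\bbC(X)$ is therefore a rational point of $\cV$. With $c_D=\hat v_D(\overline{s^k})/k$, define
\[
g=\min_D\,(v_D+c_D).
\]
This function is rational and admissible, and it is characterized by
\begin{equation}\label{eqn_g}
\min_D\hat v_D\bigl(\overline{f_ms^k}\bigr)=kg(m/k).
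\end{equation}

Since $t$ has weight $-1$, the part of weight $\lambda$ in $H^0(\sX,\sL^k)$ is identified with the $G$-module
\[
F^\lambda S_k=\{\psi\in S_k\mid t^{-\lambda}\bar\psi\text{ is regular on }\sX\}.
\]
As $\sX$ is normal, regularity means that $\hat v_D(\bar\psi)\geq\lambda$ for every $D$. By (S1), a submodule of $S_k$ is determined by the vectors $f_ms^k$ that it contains. Hence \eqref{eqn_g} gives
\begin{equation}\label{eqn_filtration}
F^\lambda S_k=\bigoplus_{kg(m/k)\geq\lambda}V_{k\chi+m}.
\end{equation}
By Serre vanishing, $H^0(\sX_0,\sL^k)$ is the quotient of $H^0(\sX,\sL^k)$ by the multiples of $t$. Its part of weight $\lambda$ is thus $F^\lambda S_k/F^{\lambda+1}S_k$, and (1) follows.

If $\sX_0$ is reduced, then $\ord_D(t)=1$ and so $v_D\in N$. After a base change of degree $q$, each component $D'$ of the new central fiber maps onto some $D$, and every $D$ occurs. The restriction of $\hat v_{D'}$ to $\bbC(\sX)$ is a multiple of $\ord_D$ with value $q$ on $t$, so it is $q\hat v_D$. Thus $g$ becomes $qg$. Finally, a lift of $\eta$ acts on $f_ms^k$ with weight $l_\eta(m)+kc$, for a constant $c$. Twisting multiplies the invariant extension of this section by $t^{l_\eta(m)+kc}$, so $g$ becomes $g+l_\eta+c$ by \eqref{eqn_g}. This proves (2).

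\subsection{The test configuration of a function}

By \eqref{eqn_filtration}, the function $g$ determines the section ring of a power of $\sL$, which gives the uniqueness in (3). For existence we use a Rees algebra, as in \cite{Pop86,BHJ17,LL22}.

Let $g=\min_j(v_j+c_j)$, with $v_j\in\cV$ and $c_j$ rational. Extend the valuation $v_j$ to $\bbC(X)(s,t)$ by the rule
\[
\hat v_j\Bigl(\sum_{k,\lambda}h_{k,\lambda}s^kt^{-\lambda}\Bigr)=\min_{k,\lambda}\bigl(v_j(h_{k,\lambda})+kc_j-\lambda\bigr),\qquad h_{k,\lambda}\in\bbC(X).
\]
Let $S=\bigoplus_{k\geq0}S_k$, and let $A\subset S[t,t^{-1}]$ be the bigraded subring on which all $\hat v_j$ are non-negative. It is normal, being the intersection of a normal ring with valuation rings. It is also $G$-stable. Indeed, the center of $v_j$ on $X$ is $G$-stable, so $G$ permutes the local generators of $L^k$ at its generic point, and therefore $v_j(\gamma\psi/\psi)=0$ for $\gamma\in G$ and $0\neq\psi\in S_k$.

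The highest weight vectors $f_ms^kt^{-\lambda}$ of $A$ are indexed by the lattice points of the rational polyhedral cone
\[
\{(k,m,\lambda)\mid k\geq0,\ m\in k\Delta,\ \lambda\leq v_j(m)+kc_j\text{ for all }j\}.
\]
By Gordan's lemma they form a finitely generated monoid. The finite-dimensional $G$-modules spanned by the translates of its generators generate a $G$-stable subalgebra containing every highest weight vector. So they generate $A$.

The part of $A$ of degree $k=0$ is $\bbC[t]$, and $A[t^{-1}]=S[t,t^{-1}]$. Hence $(\Proj A,\mathcal O(1))$, for the grading by $k$, is a test configuration. Its filtration is given by the right-hand side of \eqref{eqn_filtration}, so its function is $g$. This proves (3). \qed

\section{The non-Archimedean functionals}\label{sec_NA}

Put $V=\int_\Delta P\,d\mu$.

\begin{prop}\label{prop_NA}
A test configuration with function $g$ satisfies
\[
\MNA(\sX,\sL)=\frac{\cL(g)}{2V},\qquad\JNA(\sX,\sL)=\frac{\cJ(g)}{V}.
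\]
\end{prop}

\begin{proof}
Proposition~\ref{prop_tc}(1) and \eqref{eqn_Weyl} give $\sup(\lambda/k)=\max_\Delta g$ and, by convergence of Riemann sums, $F_0=V^{-1}\int_\Delta gP\,d\mu$. This is the second formula.

Both sides of the first formula are multiplied by $q$ under base change of degree $q$, so we may assume that $\sX_0$ is reduced. Then $\MNA=-F_1$, the slopes of $g$ lie in $N$, and the numbers $kg(m/k)$ are integers. By \eqref{eqn_Weyl} and Lemma~\ref{lem_sum},
\begin{align*}
\frac{w_k}{k^{r+p+1}}
&=\int_\Delta gP\,d\mu+\frac1k\Bigl(\frac12\int_{\partial\Delta}gP\,d\sigma+\int_\Delta gQ\,d\mu\Bigr)+o(k^{-1})\\
&=\Bigl(1+\frac ak\Bigr)\int_\Delta gP\,d\mu-\frac{\cL(g)}{2k}+o(k^{-1}).
\end{align*}
The same computation with $1$ in place of $g$ gives $d_k/k^{r+p}=(1+a/k)V+o(k^{-1})$. Dividing, we find $F_1=-\cL(g)/(2V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dictionary}]
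By Proposition~\ref{prop_tc}, a test configuration is a product up to base change exactly when its function lies in $\Lin+\bbR$. By (S3) and the continuity of $l\mapsto\cJ(g+l)$, the infimum of $\JNA$ over its rational twists is $V^{-1}\inf_{l\in\Lin}\cJ(g+l)$. Both assertions now follow from Propositions~\ref{prop_tc} and~\ref{prop_NA}, with $\delta=\varepsilon/2$.
\end{proof}

\section{Restating the problem in terms of the pieces}\label{sec_restating}

From now on $\chi$ is any point of the relative interior of $\Delta_+$, so that $0$ is interior to $\Delta$. Admissible functions need not be rational. Given such a function $g$, order its pieces, and let $\ell_x$ be the first one with $\ell_x(x)=g(x)$.

\begin{prop}\label{prop_parts}
Every admissible function $g$ satisfies
\begin{equation}\label{eqn_parts}
\cL(g)=\int_\Delta g\,(K+J)\,d\mu-\int_\Delta\ell_x(0)J(x)\,d\mu(x).
\end{equation}
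In particular, taking $g=1$, we have $\int_\Delta K\,d\mu=0$.
\end{prop}

\begin{proof}
Write the points of $T_i$ as $x=\tau y$, with $y\in E_i$ and $0\leq\tau\leq1$. Then $d\mu=n_i\tau^{r-1}\,d\tau\,d\sigma(y)$. For fixed $y$, the function $\tau\mapsto g(\tau y)$ is continuous and piecewise affine, and
\[
\tau\frac{d}{d\tau}g(\tau y)=g(x)-\ell_x(0)
\]
for all but finitely many $\tau$. Integrate the derivative of $\tau^r(gP)(\tau y)$ over $[0,1]$, and then over $E_i$. This gives
\begin{equation}\label{eqn_facet}
\int_{E_i}gP\,d\sigma=\frac1{n_i}\int_{T_i}\Bigl(\bigl((r+1)P+d_xP(x)\bigr)g-\ell_x(0)P\Bigr)d\mu.
\end{equation}
Sum over $i$ and substitute in the definition of $\cL$.
\end{proof}

\section{The sufficient condition}\label{sec_proof}

In this section we assume $K+J\leq0$, and $\|\cdot\|$ denotes the norm of $L^1(\nu)$.

\subsection{Semistability}\label{sec_semistable}

Suppose that $b\in-\cV^\vee$, and let $g$ be admissible. Adding a constant to $g$ changes neither $\cL$ nor $\cJ$, so we assume $\int g\,d\nu=0$. Then \eqref{eqn_parts} becomes
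\begin{equation}\label{eqn_average}
\cL(g)=\int_\Delta\ell_x(0)\,|J(x)|\,d\mu(x).
\end{equation}
Let $\ell$ be a piece of $g$. Since $\ell\geq g$ and $b$ is the barycenter of $\nu$, we have $\|\ell-g\|=\int\ell\,d\nu=\ell(b)$. Since $d\ell\in\cV$, we have $d\ell(b)\leq0$. Therefore
\begin{equation}\label{eqn_piece}
\ell(0)=\|\ell-g\|+|d\ell(b)|.
\end{equation}
In particular $\cL(g)\geq0$, and $(X,L)$ is $G$-equivariantly K-semistable.

\subsection{Two finite-dimensional estimates}

Suppose now that $b$ lies in the relative interior of $-\cV^\vee$. Equivalently, $v(b)=0$ for $v\in\Lin$ and $v(b)<0$ for $v\in\cV\setminus\Lin$. Write $\osc f=\max_\Delta f-\min_\Delta f$.

\begin{lem}\label{lem_constants}
There are constants $C_1>0$ and $C_2\geq0$ such that:
\begin{enumerate}
\item $\max_\Delta|\ell|\leq C_1\|\ell\|$ for every affine function $\ell$;
\item for every $v\in\cV$ there is an $l\in\Lin$ with $\osc(v+l)\leq C_2|v(b)|$.
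\end{enumerate}
\end{lem}

\begin{proof}
The probability measure $\nu$ has a density, so it is not carried by a hyperplane. Thus $\|\cdot\|$ is a norm on the finite-dimensional space of affine functions, which gives (1).

For (2), write $\cV=\Lin+\sum_j\bbR_{\geq0}v_j$ with finitely many $v_j\notin\Lin$. Take $C_2=\max_j\osc(v_j)/|v_j(b)|$, or $C_2=0$ if $\cV=\Lin$. Given $v$, choose $l$ so that $v+l=\sum_jt_jv_j$ with $t_j\geq0$. Then $\osc(v+l)\leq C_2\sum_jt_j|v_j(b)|=C_2|v(b)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_end}

Let $g$ be admissible with $\int g\,d\nu=0$. Let $\ell_*$ be a piece with $\ell_*(0)=g(0)$, so that $\ell_*(0)\leq\ell_x(0)$ for every $x$. Choose $l\in\Lin$ by applying Lemma~\ref{lem_constants}(2) to $v=d\ell_*$. By \eqref{eqn_piece}, $\osc(\ell_*+l)\leq C_2\ell_*(0)$. Since $g\leq\ell_*$ and $g(x)=\ell_x(x)$, every $x\in\Delta$ satisfies
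\begin{equation}\label{eqn_pointwise}
\begin{aligned}
\max_\Delta(g+l)-(g+l)(x)
&\leq\osc(\ell_*+l)+(\ell_*-\ell_x)(x)\\
&\leq C_2\,\ell_*(0)+C_1\bigl(\|\ell_*-g\|+\|\ell_x-g\|\bigr)\\
&\leq(2C_1+C_2)\,\ell_x(0).
\end{aligned}
\end{equation}
The second line uses Lemma~\ref{lem_constants}(1) for $\ell_*-\ell_x$, and the third uses \eqref{eqn_piece}. Multiply by $P$, which is at most $(\max_in_i)|J|$, and integrate. By \eqref{eqn_average},
\[
\cJ(g+l)\leq(2C_1+C_2)\bigl(\max_in_i\bigr)\cL(g).
\]
This proves \eqref{eqn_uniform} with the constant \eqref{eqn_epsilon}. By Theorem~\ref{thm_dictionary}, $(X,L)$ is $G$-uniformly K-stable. \qed

\begin{rem}\label{rem_C1}
The constant $C_1$ can be written down too. Choose coordinates and let $\Sigma$ be the covariance matrix of $\nu$. Every affine function satisfies
\[
\ell(x)=\int\bigl(1+(x-b)^{\mathsf T}\Sigma^{-1}(y-b)\bigr)\ell(y)\,d\nu(y).
\]
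By the Cauchy--Schwarz inequality and convexity, one may take $C_1=1+\max_x(x-b)^{\mathsf T}\Sigma^{-1}(x-b)$, where $x$ runs over the vertices of $\Delta$.
\end{rem}

\section{Full statement}\label{sec_full}

In \cite[Theorem 8.1]{Del23} the criterion is expressed through a function $L_{r+1}$, which is a positive multiple of $-(K+J)$. Remark~8.2 of that paper also allows $1/n_i$ to be replaced by any non-negative number when $P$ vanishes on $E_i$. The following statement includes this freedom, together with the necessity of the conditions on $b$.

\begin{thm}\label{thm_full}
Let $\chi$ lie in the relative interior of $\Delta_+$. If $P$ vanishes identically on $E_i$, choose any $\kappa_i\geq0$; otherwise put $\kappa_i=1/n_i$. Define $J$ and $K$ by \eqref{eqn_JK} with $\kappa_i$ in place of $1/n_i$, and suppose that $w=-(K+J)$ is non-negative. Then $w\,d\mu$ has positive mass $W$, and its barycenter $b$ has the following properties.
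\begin{enumerate}
\item The pair $(X,L)$ is $G$-equivariantly K-semistable if and only if $b\in-\cV^\vee$.
\item It is $G$-uniformly K-stable if and only if $b$ lies in the relative interior of $-\cV^\vee$.
\end{enumerate}
\end{thm}

\begin{proof}
If $P$ vanishes on $E_i$, both integrals in \eqref{eqn_facet} are zero. So Proposition~\ref{prop_parts} still holds, and $W=\int_\Delta|J|\,d\mu$. If every $\kappa_i$ is positive, then $W>0$, and Section~\ref{sec_proof} proves both sufficiency statements, with $1/\kappa_i$ in place of $n_i$.

Suppose that $\kappa_i=0$ for some $i$. Then $w=2(Q-aP)$ on $T_i$. Some factor $\langle\alpha,x+\chi\rangle$ of $P$ vanishes on $E_i$, and it equals $(1-\tau)\langle\alpha,\chi\rangle$ at $x=\tau y$, for $y\in E_i$. Thus $Q/P\to\infty$ uniformly as $\tau\to1$, and there is a $\theta\in(0,1)$ with $w\geq P$ on $T_i\cap\{\tau\geq\theta\}$. In particular $W>0$, so Section~\ref{sec_semistable} and the inequality \eqref{eqn_pointwise} remain valid. Only the final integration over $T_i$ needs a different justification.

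In the notation of Section~\ref{sec_end}, put $h=\ell_*-g$. This function is convex and non-negative, and it vanishes at $0$, so it is non-decreasing along rays. Its mean on $T_i\cap\{\tau\leq\theta\}$ is therefore at most its mean on the shell $T_i\cap\{\theta\leq\tau\leq(1+\theta)/2\}$. On this shell $P$, and hence $w$, has a positive lower bound. Since $P$ is bounded, and $P\leq w$ for $\tau\geq\theta$, we get
\[
\int_{T_i}hP\,d\mu\leq C\|h\|\leq C\ell_*(0),
\]
with $C$ independent of $g$. By the first line of \eqref{eqn_pointwise}, the contribution of $T_i$ to $\cJ(g+l)$ is at most $(C_2V+C)\ell_*(0)$. As $W\ell_*(0)\leq\cL(g)$ by \eqref{eqn_average}, sufficiency follows.

Conversely, \eqref{eqn_parts} gives $\cL(v)=-Wv(b)$ for $v\in\cV$. By Theorem~\ref{thm_dictionary}, semistability therefore implies $b\in-\cV^\vee$. On linear forms, $\cJ$ is continuous, positively homogeneous and positive away from $0$, so it is bounded below by a norm. Hence uniform stability also implies $v_j(b)<0$ for rational generators $v_j\notin\Lin$ of $\cV$ modulo $\Lin$. This places $b$ in the relative interior of $-\cV^\vee$.
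\end{proof}

\section{Example: two actions on $\bbP^1\times\bbP^1$}\label{sec_example}

First view $X=\bbP^1\times\bbP^1$ as a toric surface, with $L=\mathcal O(2,4)$ and $\Delta=[-1,1]\times[-2,2]$. Here $P=1$, $Q=0$ and $2a=3/2$, so $K+J=3/2-3/n_i$ on $T_i$. This is a borderline case of the criterion, since $K+J$ vanishes on two of the four triangles. The measure $\nu$ is uniform on $\Delta\cap\{|x_2|\leq2|x_1|\}$, with $b=0$ and $\Sigma=\operatorname{diag}(1/2,2/3)$. Remark~\ref{rem_C1} gives $C_1=9$. As $C_2=0$ and $\max_in_i=2$, we obtain $\varepsilon=1/36$.

Now let $G=\mathrm{SL}_2$ act diagonally, with positive root $\alpha$, and take $L=\mathcal O(2,2)$. Then $M=\bbZ\alpha$, $\Delta_+=[0,2]\alpha$ and $\cV=\{v\mid v(\alpha)\leq0\}$. Choose $\chi=\alpha$ and use the basis $\alpha$ of $M$. We find $\Delta=[-1,1]$, $P=2(x+1)$, $Q=1$ and $2a=2$, whence $K=0$ and $J=-P$. So $b=1/3$ lies in the interior of $-\cV^\vee$, and $\Sigma=2/9$. This gives $C_1=9$, $C_2=6$ and $\varepsilon=1/24$. We do not claim that either value of $\varepsilon$ is optimal.

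\begin{thebibliography}{LLW22}

\bibitem[BR15]{BR15}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, 2nd ed., Undergraduate Texts in Mathematics, Springer, 2015.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[Bri89]{Bri89}
M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[BP87]{BP87}
M.~Brion and F.~Pauer, \emph{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv. \textbf{62} (1987), 265--285.

\bibitem[Del23]{Del23}
T.~Delcroix, \emph{Uniform K-stability of polarized spherical varieties}, with an appendix by Y.~Odaka, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article 9; arXiv:2009.06463.

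\bibitem[DJ22]{DJ22}
T.~Delcroix and S.~Jubert, \emph{An effective weighted K-stability condition for polytopes and semisimple principal toric fibrations}, arXiv:2202.02996.

\bibitem[Don02]{Don02}
S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[His16]{His16}
T.~Hisamoto, \emph{Stability and coercivity for toric polarizations}, arXiv:1610.07998.

\bibitem[Kno91]{Kno91}
F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[LL22]{LL22}
Y.~Li and Z.~Li, \emph{Equivariant $\bbR$-test configurations of polarized spherical varieties}, arXiv:2206.04880.

\bibitem[LLW22]{LLW22}
Y.~Li, Z.~Li and F.~Wang, \emph{Weighted K-stability of $\bbQ$-Fano spherical varieties}, arXiv:2208.02708.

\bibitem[LZZ18]{LZZ18}
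Y.~Li, B.~Zhou and X.~Zhu, \emph{K-energy on polarized compactifications of Lie groups}, J. Funct. Anal. \textbf{275} (2018), 1023--1072.

\bibitem[NS21]{NS21}
Y.~Nitta and S.~Saito, \emph{A uniform version of the Yau--Tian--Donaldson correspondence for extremal K\"ahler metrics on polarized toric manifolds}, arXiv:2110.10386.

\bibitem[Pop86]{Pop86}
V.~L.~Popov, \emph{Contractions of actions of reductive algebraic groups}, Mat. Sb. \textbf{130} (1986), 310--334.

\bibitem[Tim11]{Tim11}
D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia of Mathematical Sciences 138, Springer, 2011.

\bibitem[WN12]{WN12}
D.~Witt Nystr\"om, \emph{Test configurations and Okounkov bodies}, Compos. Math. \textbf{148} (2012), 1736--1756.

\bibitem[ZZ08]{ZZ08}
B.~Zhou and X.~Zhu, \emph{Relative K-stability and modified K-energy on toric manifolds}, Adv. Math. \textbf{219} (2008), 1327--1362.

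\end{thebibliography}

\end{document}
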